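\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title[The type of a monomial curve in $\mathbb A^4$]{The type of a monomial curve in $\mathbb A^4$ and its distance from being almost Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest Cohen--Macaulay type of a monomial curve in $\mathbb A^4$ whose distance from the almost Gorenstein property is at most $\rho$ has order exactly $\sqrt{\rho/\log\rho}$. The distance can be measured either by the defect in Nari's inequality or by the colength of the canonical trace.
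\end{abstract}

\maketitle

\section*{Introduction}

The Cohen--Macaulay type of a monomial curve in $\mathbb A^4$ can be arbitrarily large (cf.\ \cite{FGH}). Moscariello \cite{M} proved that it is at most $3$ when the curve is almost Gorenstein in the sense of Barucci and Fr\"oberg \cite{BF}. Moscariello and Strazzanti \cite{MS} extended this bound to the nearly Gorenstein curves of Herzog, Hibi and Stamate \cite{HHS1}. In this work we drop both hypotheses, and determine how fast the type can grow as a curve in $\mathbb A^4$ moves away from these classes.

Let $S$ be the numerical semigroup of the curve, with genus $g(S)$, Frobenius number $F(S)$ and type $t(S)$. The integer
$$\delta(S)=2g(S)-F(S)-t(S)$$
is nonnegative, and vanishes exactly when the curve is almost Gorenstein (cf.\ \cite{Na}). The \emph{residue} $\res(S)$ is the colength of the trace of the canonical module, and is at most $1$ exactly when the curve is nearly Gorenstein (cf.\ \cite{HHS2}). Thus the theorems of \cite{M} and \cite{MS} say that, in embedding dimension $4$,
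\begin{equation}\label{known}
t(S)\ge4\quad\Longrightarrow\quad \delta(S)\ge1\ \text{ and }\ \res(S)-1\ge1 .
\end{equation}
We replace these lower bounds by bounds of the correct order of magnitude.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following statements hold for numerical semigroups $S$ of embedding dimension $4$.
\begin{enumerate}
\item[(a)] If $t=t(S)\ge4$, then
$$\delta(S)\ge c\,t^2\log t\qquad\text{and}\qquad \res(S)-1\ge c\,t^2\log t.$$
\item[(b)] For every $\rho\ge2$,
$$c\sqrt{\frac{\rho}{\log\rho}}\ \le\ \max\{t(S)\mid \delta(S)\le\rho\}\ \le\ C\sqrt{\frac{\rho}{\log\rho}},$$
and the same is true with $\res(S)$ in place of $\delta(S)$.
\end{enumerate}
\end{theorem}

By part (b), neither the exponent nor the logarithm in part (a) can be improved. The implication \eqref{known} enters the proof only to cover finitely many small values of $t$.

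Two ideas come from earlier work. The first is to study the minimal relations having two generators on each side, as do Bresinsky \cite{B} and Chomicz \cite{C}. The second underlies the RF-matrices of \cite{M}: one adds factorizations of two complementary numbers to write a non-element of $S$ as a combination of the generators, in which some coefficient must then be negative. The new ingredients are a double counting of such combinations and a family of semigroups built from the golden ratio.

In Section 1 we prove part (a), and in Section 2 we construct the examples needed for part (b). Section 3 contains two further consequences and the problems that we leave open. We work throughout with numerical semigroups (cf.\ \cite{RG}).

\section{Main result}

Let $\N$ be the set of nonnegative integers, and let $S=\langle n_1,n_2,n_3,n_4\rangle$ be a numerical semigroup of embedding dimension $4$. For $v\in\Z^4$ put $\deg v=\sum_i v_in_i$, and let
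$$L=\{v\in\Z^4\mid\deg v=0\}.$$
Vectors are compared coordinatewise, and $e_1,\dots,e_4$ is the standard basis. A \emph{factorization} of an integer $x$ is a vector of $\N^4$ of degree $x$.

Write $F=F(S)$. The canonical ideal is $K=\{F-x\mid x\in\Z\setminus S\}$, its trace is $\tr(S)=K+\{y\in\Z\mid y+K\subseteq S\}$, and $\res(S)=|S\setminus\tr(S)|$. We use the following elementary descriptions of our two invariants.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] An integer $x$ lies in $\tr(S)$ if and only if there is $f\in\Z\setminus S$ such that $f+x-z\in S$ for every $z\in\Z\setminus S$.
\item[(ii)] If $f\in\Z\setminus S$, then there are exactly $2g(S)-f-1$ integers $y$ with $y\notin S$ and $f-y\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $x\in\tr(S)$ means that $x-(F-f)+K\subseteq S$ for some $f\notin S$. This is (i).

For large $T$, the interval $[-T,f+T]$ contains $f+T+1-g(S)$ elements of $S$, and equally many elements of $f-S$. These two sets are disjoint because $f\notin S$. Since the interval contains $f+2T+1$ integers, (ii) follows.
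\end{proof}

Let $\eta(S)$ be the cardinality of a minimal presentation of $S$. For $0\ne b\in S$, let $G_b$ be the graph whose vertices are the indices $i$ with $b-n_i\in S$, and whose edges are the pairs $\{i,j\}$ with $b-n_i-n_j\in S$. Then (cf.\ \cite{RG})
\begin{equation}\label{graph}
\eta(S)=\sum_{0\neq b\in S}\bigl(\text{number of connected components of }G_b\ -1\bigr).
\end{equation}
In embedding dimension $4$, Chomicz \cite{C} proved that
\begin{equation}\label{chomicz}
t(S)-11\le\eta(S)\le4t(S)+5.
\end{equation}
The second inequality improves Bresinsky's bound $\eta(S)\le 9t(S)+4$ (cf.\ \cite{B}).

\begin{definition}
An element $b\in S$ is \textbf{split} if $G_b$ consists of two disjoint edges.
\end{definition}

Suppose that $G_b$ is disconnected and has an isolated vertex $i$. Then $b$ is the least multiple of $n_i$ having a factorization that involves another generator, so this happens for at most one $b$ for each $i$. Moreover, $G_b$ has at most one component that is not an isolated vertex, unless $b$ is split. By \eqref{graph}, there are therefore at least $\eta(S)-4$ split elements.

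The set $\{1,2,3,4\}$ has three partitions into two pairs. Reorder the generators so that the one which occurs most often among the split elements is $\{1,2\},\{3,4\}$, and let $b_1,\dots,b_k$ be the split elements with these two edges. By \eqref{chomicz},
\begin{equation}\label{tk}
t(S)\le 3k+15.
\end{equation}

Each $b_s$ has a factorization $p_s$ with support $\{1,2\}$ and a factorization $q_s$ with support $\{3,4\}$. It has no \emph{mixed} factorization, that is, none whose support meets both $\{1,2\}$ and $\{3,4\}$. Consequently
\begin{equation}\label{anti}
b_s-b_r\notin\langle n_1,n_2\rangle\cup\langle n_3,n_4\rangle\qquad(r\ne s).
\end{equation}
In particular, each of the four positive coordinates $p_{s,1},p_{s,2},q_{s,3},q_{s,4}$ takes $k$ distinct values as $s$ varies.

Let $(\alpha,-\beta,0,0)$, with $\alpha,\beta>0$, generate the group of vectors of $L$ supported in $\{1,2\}$. We choose each $p_s$ so that $1\le p_{s,1}\le\alpha$. Then
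\begin{equation}\label{normal}
|p_{s,1}-p_{r,1}|<\alpha\quad\text{and}\quad |p_{s,2}-p_{r,2}|<\beta\qquad\text{for all }r,s.
\end{equation}
Indeed, $p_{s,2}\ge p_{r,2}+\beta$ would give $p_s+(\alpha,-\beta,0,0)\ge p_r$, contrary to \eqref{anti}. It follows that $\alpha,\beta\ge k$. In the same way, a nonzero vector of $L$ supported in $\{3,4\}$ has its last two coordinates of absolute value at least $k$.

Our first observation is that short vectors of $L$ have a restricted sign pattern.

\begin{lemma}\label{short}
If $0\ne v\in L$ and $|v_i|<k/2$ for every $i$, then $v_1v_2<0$ and $v_3v_4<0$.
\end{lemma}

\begin{proof}
Suppose that $v_3v_4\ge0$. Replacing $v$ by $-v$ if necessary, we may assume $v_3,v_4\ge0$. These are not both zero, since $\alpha\ge k$. At most $|v_1|+|v_2|<k$ indices $s$ satisfy $p_{s,1}\le|v_1|$ or $p_{s,2}\le|v_2|$. For any other index, $p_s+v$ is a mixed factorization of $b_s$, a contradiction. The inequality $v_1v_2<0$ is proved in the same way, using $q_s$.
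\end{proof}

Put $z_s=b_s-n_1-n_3$, so that $z_s\notin S$. For positive integers $M_1,M_2$, set
$$M=(M_1,M_1,M_2,M_2),\qquad \nu(M_1,M_2)=|\{u\in L\mid -M\le u\le M\}|.$$
The next proposition is the heart of the proof. It shows that, when $x$ has a small factorization, few of the numbers $z_s$ can satisfy the condition in Lemma \ref{basic}(i).

\begin{proposition}\label{count}
Let $1\le M_1,M_2<k/4$, let $w\in\N^4$ satisfy $w\le M$, and let $f\in\Z\setminus S$. Then the number of indices $s$ with $f+\deg w-z_s\in S$ is at most
$$6(M_1+M_2)+\frac{128\,M_1M_2}{\nu(M_1,M_2)}.$$
\end{proposition}

\begin{proof}
After discarding at most $6(M_1+M_2)$ indices, we need only count those which also satisfy
\begin{equation}\label{room}
p_{s,1},p_{s,2}\ge3M_1,\qquad q_{s,3},q_{s,4}\ge3M_2.
\end{equation}
For such an index, add $p_s-e_1-e_3-w$ to a factorization of $f+\deg w-z_s$. This gives a vector $\varphi_s$ with
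$$\deg\varphi_s=f,\qquad \varphi_s\ge p_s-2M.$$
Every integer vector of degree $f$ has a negative coordinate. Applying this to $\varphi_s$ and to $\varphi_s-p_s+q_s$, and using \eqref{room}, we find $i\in\{1,2\}$ and $j\in\{3,4\}$ such that
$$\varphi_{s,i}<p_{s,i},\qquad \varphi_{s,j}<0.$$
Let $I$ be the set of indices $s$ corresponding to one of the four pairs $(i,j)$, and write $\nu=\nu(M_1,M_2)$. It suffices to prove that $|I|\,\nu\le32M_1M_2$. All the properties used below, including \eqref{normal}, are preserved by exchanging the coordinates $1,2$ or the coordinates $3,4$. Hence we may assume $(i,j)=(1,3)$.

There are $|I|\,\nu$ pairs $(s,u)$ with $s\in I$, $u\in L$ and $-M\le u\le M$. For each of them, the vector $\chi=\varphi_s+u$ satisfies
\begin{equation}\label{chi}
\deg\chi=f,\quad \chi\ge p_s-3M,\quad \chi_1<p_{s,1}+M_1,\quad -3M_2\le\chi_3<M_2.
\end{equation}
Thus $\chi_3$ takes at most $4M_2$ values. We claim that each value comes from at most $8M_1$ pairs, which will finish the proof.

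Suppose that some value comes from more than $8M_1$ pairs. By Lemma \ref{short}, distinct vectors $u$ have distinct third coordinates. These pairs therefore have distinct indices $s$, and so distinct values of $p_{s,1}$. Among these indices we can choose $r,s,s'$ with
$$p_{r,1}+4M_1\le p_{s,1},\qquad p_{s,1}+4M_1\le p_{s',1}.$$
Let $\chi$ and $\chi'$ be the vectors attached to $s$ and $s'$.

The vectors $\chi-p_r+q_r$ and $\chi'-p_s+q_s$ have degree $f$. By \eqref{room} and \eqref{chi}, their first, third and fourth coordinates are nonnegative. Their second coordinates must then be negative, that is,
$$\chi_2<p_{r,2},\qquad \chi'_2<p_{s,2}.$$
We also know that $\chi'_2\ge0$ and $\chi_2\ge p_{s,2}-3M_1$. Hence $v=\chi'-\chi\in L$ satisfies
$$v_3=0,\qquad -p_{r,2}<v_2<3M_1\le p_{s',2}.$$
The bounds on the first coordinates in \eqref{chi} give
$$0<v_1<p_{s',1}-p_{s,1}+4M_1\le p_{s',1}-p_{r,1}.$$
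If $v_4>0$, then $p_r+v$ is a mixed factorization of $b_r$. If $v_4<0$, then $p_{s'}-v$ is a mixed factorization of $b_{s'}$. If $v_4=0$, then $\alpha\le v_1<p_{s',1}-p_{r,1}$, contrary to \eqref{normal}. All three cases are impossible, and the claim follows.
\end{proof}

A large value of $\nu$ means that many vectors $w\le M$ have the same degree. The denominator in Proposition \ref{count} compensates for this loss, as we now show.

Call $(M_1,M_2)$ \emph{admissible} if $M_1,M_2$ are powers of $2$ in the interval $[2,k/100]$ and
$$\frac{M_1M_2}{\nu(M_1,M_2)}\le\frac{k}{400}.$$
Let $W\subseteq S$ be the set of all numbers $\deg w$, where $w\in\N^4$ and $w\le M$ for some admissible pair. For admissible pairs the bound in Proposition \ref{count} is at most $0.44\,k$. Therefore
\begin{equation}\label{half}
|\{s\mid f+x-z_s\notin S\}|>k/2\qquad\text{for all }x\in W,\ f\in\Z\setminus S.
\end{equation}

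\begin{lemma}\label{size}
If $k\ge1600$, then $|W|\ge(k/3200)^2\,\lfloor\log_2(k/800)\rfloor$.
\end{lemma}

\begin{proof}
To an admissible pair we attach the set of integer vectors in
$$(M_1/2,M_1]^2\times(M_2/2,M_2]^2.$$
It has $(M_1M_2)^2/16$ elements, at most $\nu=\nu(M_1,M_2)$ of which have any given degree. So it contributes at least $(M_1M_2/\nu)^2/16$ elements to $W$.

Different admissible pairs contribute disjoint sets. Indeed, if $w$ and $w'$ come from different pairs, then $v=w-w'$ satisfies $v_1v_2>0$ or $v_3v_4>0$, and so $v\notin L$ by Lemma \ref{short}.

Now fix a power of two $M_2\in[2,k/800]$. The pair $(2,M_2)$ is admissible; let $M_1$ be maximal such that $(M_1,M_2)$ is admissible. If $2M_1\le k/100$, then maximality gives
$$\frac{M_1M_2}{\nu(M_1,M_2)}\ge\frac{M_1M_2}{\nu(2M_1,M_2)}>\frac{k}{800}.$$
Otherwise $M_1>k/200$. The vectors counted by $\nu$ have distinct third coordinates, so $\nu\le2M_2+1\le3M_2$, and again $M_1M_2/\nu>k/800$. Thus each of the $\lfloor\log_2(k/800)\rfloor$ choices of $M_2$ contributes at least $(k/3200)^2$ elements.
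\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{half} and Lemma \ref{basic}(i), the set $W$ is disjoint from $\tr(S)$. Hence
$$\res(S)\ge|W|.$$
Next, apply \eqref{half} with $f=F$ and average over $s$. There is an index $s$ such that $F+x-z_s\notin S$ for at least half of the elements $x\in W$. For each such $x$, the integer $y=z_s-x$ satisfies $F-y\notin S$. It also satisfies $y\notin S$, because $x\in S$ and $z_s\notin S$. Lemma \ref{basic}(ii) now gives
$$\delta(S)+t(S)-1=2g(S)-F-1\ge|W|/2.$$
By \eqref{tk} and Lemma \ref{size}, both inequalities of the theorem hold when $t(S)$ exceeds an absolute constant. By \eqref{known}, they hold for all $t(S)\ge4$ after decreasing $c$.
\end{proof}

\section{Sharpness of the bound}

Our examples are projections of plane semigroups generated by two pairs of almost parallel vectors. Throughout this section the constants implied by $O(\cdot)$ are absolute.

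Let $\tau=(1+\sqrt5)/2$, and let $x\mapsto x'$ be the conjugation of $\Z[\tau]$, so that $\tau'=-1/\tau$. Fix a sufficiently large even integer $n$, and set
$$N=\tau^{2n},\qquad \iota(x)=\tau^{-n}(x,x'),\qquad \Lambda=\iota(\Z[\tau])\subseteq\mathbb R^2.$$
We denote the coordinates in the plane by $X,Y$. All rectangles have sides parallel to the axes.

We need a classical property of such lattices. There is an absolute constant $A\ge1$ such that
\begin{itemize}
\item[(R1)] every rectangle of area at least $A/N$ has a point of $\Lambda$ in its interior;
\item[(R2)] every unit square contains at most $AN$ points of $\Lambda$.
\end{itemize}
Indeed, $\Lambda$ is a fixed lattice scaled by $N^{-1/2}$. This gives (R2), and gives (R1) for rectangles whose sides have bounded ratio. Any rectangle can be brought to such a shape by a power of the map $(X,Y)\mapsto(\tau^2X,\tau^{-2}Y)$, which preserves areas and $\Lambda$.

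Let $\Gamma\subseteq\Lambda$ be the semigroup generated by
\begin{align*}
u_1&=\iota(\tau^n)=\Bigl(1,\frac1N\Bigr), & u_2&=\iota(\tau^{n+1})=\Bigl(\tau,-\frac1{\tau N}\Bigr),\\
u_3&=\iota(\tau^{-n})=\Bigl(\frac1N,1\Bigr), & u_4&=\iota(-\tau^{-n-1})=\Bigl(-\frac1{\tau N},\tau\Bigr).
\end{align*}
Both $\{u_1,u_2\}$ and $\{u_3,u_4\}$ are bases of $\Lambda$. Hence, for $z=(X,Y)\in\Lambda$,
\begin{equation}\label{cones}
\begin{aligned}
0\le Y\le X/N\ &\Longrightarrow\ z\in\N u_1+\N u_2,\\
0\le X\le Y/N\ &\Longrightarrow\ z\in\N u_3+\N u_4.
\end{aligned}
\end{equation}
The linear forms
$$\ell_1=X+NY,\qquad \ell_2=NX+Y$$
are positive on all four generators. Moreover, $\ell_1\ge N$ on $u_3,u_4$, and $\ell_2\ge N$ on $u_1,u_2$.

Consider the region
$$H=\{(X,Y)\in\mathbb R^2\mid X,Y\ge4A,\ XY\ge4AN\},$$
which is stable under increasing the coordinates.

\begin{lemma}\label{hyperbola}
$H\cap\Lambda\subseteq\Gamma$.
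\end{lemma}

\begin{proof}
Let $(X,Y)\in H\cap\Lambda$. The points $(X-\xi,\zeta)$ with
$$0\le\xi\le\tfrac12\min(X,Y/N),\qquad 0\le\zeta\le\tfrac12\min(Y,X/N)$$
form a rectangle. Four times its area is one of $XY$, $X^2/N$, $Y^2/N$, $XY/N^2$, so the area is at least $A/N$. By (R1), one of these points lies in $\Lambda$. By \eqref{cones}, this point belongs to $\N u_1+\N u_2$, and the remainder $(\xi,Y-\zeta)$ belongs to $\N u_3+\N u_4$.
\end{proof}

Choose an even integer $m$ such that $\lambda=\iota(1+m\sqrt5)=(P,-Q)$ satisfies
$$N/20\le Q<P\le N/10.$$
Since $1+m\sqrt5=(1-m)+2m\tau$ and $\gcd(1-m,2m)=1$, the vector $\lambda$ is primitive in $\Lambda$. Let $\pi:\Lambda\to\Z$ be the surjective homomorphism with kernel $\Z\lambda$ that is a positive multiple of $QX+PY$. The integers $n_i=\pi(u_i)$ are positive and generate $\Z$ as a group, so
$$S_N=\pi(\Gamma)=\langle n_1,n_2,n_3,n_4\rangle$$
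is a numerical semigroup. The factorizations of $\pi(z)$ correspond to the expressions of the points $z-j\lambda$, $j\in\Z$, as sums of the $u_i$. Note that $\ell_1(\lambda)<0<\ell_2(\lambda)$.

\begin{proposition}\label{type}
The semigroup $S_N$ has embedding dimension $4$, and $t(S_N)\ge c_0N$ for an absolute constant $c_0>0$.
\end{proposition}

\begin{proof}
The rectangle $[P,P+Q/N]\times[0,P/N]$ has area at least $1/400$. Cutting it into strips and using (R1), we see that it contains at least $\lfloor N/(400A)\rfloor$ points $z\in\Lambda$. These have distinct images under $\pi$.

For each of them, \eqref{cones} gives $z\in\N u_1+\N u_2$ and $z-\lambda\in\N u_3+\N u_4$. Since $\ell_1(z+\lambda)<0$ and $\ell_2(z-2\lambda)<0$, no other point $z-j\lambda$ lies in $\Gamma$. We also have $\ell_1(z)\le2P+1<N$ and $\ell_2(z-\lambda)\le2Q+1<N$. Hence no expression of $z$ involves $u_3$ or $u_4$, and no expression of $z-\lambda$ involves $u_1$ or $u_2$.

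Thus $\pi(z)$ has factorizations supported in $\{1,2\}$ and in $\{3,4\}$, but no mixed one. The generators are minimal: if, say, $n_1$ were a sum of the others, then some $u_1-j\lambda$ would be a sum of $u_2,u_3,u_4$. The forms $\ell_1,\ell_2$ force $j=0$, then $\ell_1$ excludes $u_3,u_4$, and $u_1$ is not a multiple of $u_2$. The same argument applies to $n_2,n_3,n_4$.

Each graph $G_{\pi(z)}$ is therefore disconnected, and \eqref{graph} yields $\eta(S_N)\ge\lfloor N/(400A)\rfloor$. We conclude by \eqref{chomicz}.
\end{proof}

To bound $\delta$ and $\res$, put $H'=\{2h+(2,2)\mid h\in H\}\subseteq H$ and
$$E=\pi\bigl(\{z\in\Lambda\mid z\ge(-2,-2)\}\bigr)\setminus\pi(H'\cap\Lambda).$$

\begin{lemma}\label{exceptional}
$|E|=O(N^2\log N)$.
\end{lemma}

\begin{proof}
The region $H'$ is defined by $X,Y\ge8A+2$ and $(X-2)(Y-2)\ge16AN$. Put $B=640A+2$, and let $z=(X,Y)\ge(-2,-2)$ be a point of $\Lambda$.

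If $X>N$, then for some $j\ge1$ the first coordinate of $z-j\lambda$ lies in $[B,B+P)$. Its second coordinate is at least $Q-2\ge N/40+2$, so $z-j\lambda\in H'$. If $Y>N$, we reach $H'$ in the same way by adding a multiple of $\lambda$.

Hence every element of $E$ is the image of a lattice point of $[-2,N]^2\setminus H'$. This region is covered by $O(N+\sum_{1\le i\le N}N/i)=O(N\log N)$ unit squares, and we conclude by (R2).
\end{proof}

\begin{proposition}\label{small}
Both $\delta(S_N)$ and $\res(S_N)$ are $O(N^2\log N)$.
\end{proposition}

\begin{proof}
By (R1) there is a point $a\in\Lambda$ in the square $[P-2,P-1]\times[-2,-1]$. We have $\ell_1(a-j\lambda)<0$ for $j\le0$, and $\ell_2(a-j\lambda)<0$ for $j\ge1$. Therefore $f=\pi(a)\notin S_N$.

Every point of the plane can be translated by a multiple of $\lambda$ so that its first coordinate lies in $[0,P)$. The translate $z$ then satisfies
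\begin{equation}\label{stairs}
z\ge(0,0)\qquad\text{or}\qquad z\le(P,0).
\end{equation}

Let $y$ be an integer with $y\notin S_N$ and $f-y\notin S_N$. Write $y=\pi(z)$ with $z$ as in \eqref{stairs}. Then $z\ge(0,0)$ or $a-z\ge(-2,-2)$. By Lemma \ref{hyperbola}, neither $y$ nor $f-y$ lies in $\pi(H'\cap\Lambda)$, so one of them lies in $E$. Since $f\le F(S_N)$, Lemma \ref{basic}(ii) gives
$$\delta(S_N)\le2g(S_N)-f-1\le2|E|.$$

We next show that
\begin{equation}\label{intrace}
\pi(H'\cap\Lambda)\subseteq\tr(S_N).
\end{equation}
Let $w=2h+(2,2)\in\Lambda$ with $h\in H$, and let $y\in\Z\setminus S_N$. Write $y=\pi(z)$, where $z$ is chosen so that $z-h$ satisfies \eqref{stairs}. The case $z\ge h$ is excluded by Lemma \ref{hyperbola}. So $z\le h+(P,0)$, whence $a+w-z\ge h$ and $f+\pi(w)-y\in S_N$. Lemma \ref{basic}(i) now gives \eqref{intrace}.

Finally, every element of $S_N$ is the image of a lattice point $z\ge(-2,-2)$. To see this, start from a preimage in $\Gamma$. A point with $\ell_1\ge0$ and $Y<-2$ has $X>2N$. Subtracting $\lambda$ keeps $\ell_1\ge0$ and $X>0$, and increases $Y$ by $Q$, so we can repeat this until $Y\ge-2$. The case $X<-2$ is symmetric. Together with \eqref{intrace}, this shows that $S_N\setminus\tr(S_N)\subseteq E$. Both bounds now follow from Lemma \ref{exceptional}.
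\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By part (a), a semigroup with $\delta(S)\le\rho$ or $\res(S)\le\rho$ satisfies $t\le3$ or $t^2\log t=O(\rho)$. This gives the upper bound.

The available values of $N$ form a geometric progression of ratio $\tau^4$. For large $\rho$, Proposition \ref{small} therefore lets us choose $N$ of order $\sqrt{\rho/\log\rho}$ with $\delta(S_N)\le\rho$ and $\res(S_N)\le\rho$. Proposition \ref{type} gives the lower bound. Bounded values of $\rho$ are covered, after decreasing $c$, by the symmetric semigroup $\langle5,6,7,8\rangle$.
\end{proof}

\section{Further considerations}

The Betti numbers of the semigroup ring of $S$ are $1$, $\eta(S)$, $\eta(S)+t(S)-1$ and $t(S)$. By \eqref{chomicz}, Theorem \ref{main}(b) remains true if the type is replaced by the number of equations of the curve, or by its second Betti number.

Proposition \ref{count} also shows that a single element of the trace is enough to control the type.

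\begin{proposition}
Let $S$ have embedding dimension $4$. If $\tr(S)$ contains a sum of $r\ge1$ minimal generators, not necessarily distinct, then $t(S)\le435\,r^2$. The order $r^2$ is optimal.
\end{proposition}

\begin{proof}
Let $w$ be a factorization of length $r$ of an element of $\tr(S)$. By Lemma \ref{basic}(i), there is $f\notin S$ such that $f+\deg w-z_s\in S$ for all $s$. Either $k\le4r$, or Proposition \ref{count} with $M_1=M_2=r$ gives $k\le140r^2$. The bound follows from \eqref{tk}.

For optimality, (R1) provides a point of $H'\cap\Lambda$ whose coordinates are $O(\sqrt N)$. It lies in $\Gamma$, and it is a sum of $O(\sqrt N)$ generators because $X+Y\ge1$ on each $u_i$. Its image lies in $\tr(S_N)$ by \eqref{intrace}, while $t(S_N)\ge c_0N$.
\end{proof}

We have determined orders of magnitude, not the best constants. Our method is also specific to four generators: the last step in the proof of Proposition \ref{count} uses that only one coordinate of $v$ is left uncontrolled. In particular, we do not settle the question raised in \cite{M}, whether the type of an almost Gorenstein monomial curve is bounded in each embedding dimension. The answer is positive in embedding dimension $5$ (cf.\ \cite{M5}), which suggests the next case of our problem.

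\begin{question}
What is the order of growth, as $\rho\to\infty$, of the largest type of a numerical semigroup $S$ of embedding dimension $5$ with $\delta(S)\le\rho$?
\end{question}

\end{document}
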